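\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{times}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

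\title{A short proof of the reconstruction theorem in Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reconstruction theorem of Hairer and Labb\'e~\cite{HL17} turns a modelled distribution of Besov class $\cD^\gamma_{p,q}$ into a Schwartz distribution. We give a short proof of this result for all $p,q\in[1,\infty]$ and every scaling, including the regularity of the reconstruction and its dependence on the model. The local expansions are multiplied by a partition of unity and are never regularised. One inequality, which comes from the Leibniz rule, then yields the error at each scale, the convergence and the uniqueness. No wavelets, semigroups, kernels with vanishing moments or density arguments are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

In the theory of regularity structures~\cite{Hai14}, a singular stochastic PDE is solved at the level of local expansions. The unknown is a \textit{modelled distribution} $f$, which assigns to each point $x$ a distribution $F_x=\Pi_xf(x)$ meant to describe the solution near $x$. The \textit{reconstruction theorem} says that, if these descriptions agree with each other up to an order $\gamma>0$, then exactly one distribution $\cR f$ agrees with all of them up to that order. Hairer proved this in a H\"older setting. Motivated by Dirac initial conditions and by Malliavin calculus, Hairer and Labb\'e~\cite[Thm~3.1]{HL17} extended it to the whole Besov scale. The aim of this article is to give a simpler proof of their result, which is Theorem~\ref{Th:Rec} below.

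Several proofs are known. The one in~\cite{HL17} rests on Daubechies' wavelets, on the wavelet description of Besov spaces and on an auxiliary space of averages of $f$ over dyadic grids. In the H\"older setting, wavelets can be replaced by Littlewood--Paley blocks~\cite{GIP15}, by a semigroup~\cite{OW19} or by specially designed mollifiers~\cite{FH20,CZ20}. Hoshino~\cite{Hos23} developed the semigroup method for general $p$ and $q=\infty$, with the semigroup kernel in place of the test functions. Broux and Lee~\cite{BL21} and Zorin-Kranich~\cite{ZK23} extended the method of Caravenna and Zambotti~\cite{CZ20} to general $p$ and $q$, for the Euclidean scaling.

The argument of~\cite{ZK23} is the shortest that we know in this range of exponents. It takes a mollifier with vanishing moments, factorises the difference of two consecutive mollifiers as a convolution, and splits the resulting telescopic sum into two series. One of them converges because $\gamma>0$. The other one compares $F_x$ with $F_y$ at scales far below the distance from $x$ to $y$, and is controlled by a Taylor expansion of the test function, whose order has to beat the roughness of the model. Two such series also appear in~\cite{HL17}.

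The work closest to ours is that of Singh and Teichmann~\cite{ST18}, where smooth partitions of unity already take the place of wavelets. They use partitions of unity on dyadic grids, together with the grid averages of~\cite{HL17}, to prove the reconstruction bounds for \textit{smooth} models, for which $\cR f$ is known in advance. They then reach general models through a mollification procedure for models and a density theorem for modelled distributions.

Here we glue the distributions $F_x$ as they are, with a partition of unity indexed by all of $\R^d$. Our main observation is that a single estimate on this operation, Lemma~\ref{Lem:Glue}, shows both that it solves the problem at one scale and that a distribution which is small at one scale is small at all coarser scales. Convergence and uniqueness then follow from the triangle inequality. The second series above disappears, together with the tools needed to control it, and so do the grid averages, the mollified models and the density theorem. We use the bounds on a model for the whole class of test functions in its definition, so we do not recover the extensions in~\cite{CZ20,BL21,ZK23} to hypotheses involving only one test function, or to negative $\gamma$.

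\subsection*{The proof in a nutshell}

Take $p=q=\infty$, and write $|\xi|_{x,\lambda}$ for the largest value of a distribution $\xi$ on normalised test functions at scale $\lambda$ around $x$. The definitions give $|F_y-F_x|_{y,\lambda}\lesssim\lambda^\gamma$ for $y\in B(x,2\lambda)$. Let $\rho^\eps_y$ be a bump function of integral $1$ at scale $\eps$ around $y$, and set $\cS_\eps F=\int\rho^\eps_yF_y\,dy$. For $\eps\le\lambda$, the product of $\rho^\eps_y$ with a test function at scale $\lambda$ is a multiple of a test function at scale $\eps$. This gives, for every distribution $\xi$,
\[
|\cS_\eps F-\xi|_{x,\lambda}\lesssim\sup_{y\in B(x,2\lambda)}|F_y-\xi|_{y,\eps}\;.
\]
With $\xi=F_x$ and $\eps=\lambda$, we see that $\cS_\eps F$ is within $O(\eps^\gamma)$ of $F$ at scale $\eps$. Hence $\cS_{\eps/2}F-\cS_\eps F$ is $O(\eps^\gamma)$ at scale $\eps/2$. The same inequality with $F=0$ shows that this difference is $O(\eps^\gamma)$ at every coarser scale too, and it only remains to sum a geometric series.

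Gluing local expansions with a partition of unity goes back to Whitney~\cite{Whi34}. Comparing approximations at consecutive dyadic scales is the mechanism behind Campanato's theorem~\cite{Cam63} and the sewing lemma~\cite{Gub04,FdLP06}.

Section~\ref{Sec:Prelim} contains the definitions and the gluing estimate. Section~\ref{Sec:Rec} contains the theorem and its proof, which does not rely on any result from the works cited above.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Spaces of distributions and partitions of unity}

Fix $p,q\in[1,\infty]$, an integer $r\in\N=\{0,1,\ldots\}$ and a scaling $\s=(\s_1,\ldots,\s_d)$ made of positive integers. We set $|\s|=\sum_i\s_i$, $|k|_\s=\sum_i\s_ik_i$ for $k\in\N^d$, and $\|x\|_\s=\max_i|x_i|^{1/\s_i}$. The closed ball $B(x,\lambda)$ for the distance $\|x-y\|_\s$ has volume $2^d\lambda^{|\s|}$. With $\lambda^\s z=(\lambda^{\s_i}z_i)_{i\le d}$, we write
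\[
\eta^\lambda_x(z)=\lambda^{-|\s|}\eta\big(\lambda^{-\s}(z-x)\big)\;.
\]
Test functions are smooth and compactly supported. Let $\BB^r$ be the set of those supported in $B(0,1)$ with $\|\eta\|_{\cC^r}:=\max_{|k|_\s\le r}\|\partial^k\eta\|_\infty\le1$. For $\beta\in\R$, let $\BB^r_\beta\subset\BB^r$ consist of the functions that annihilate the polynomials of scaled degree at most $\beta$, so that $\BB^r_\beta=\BB^r$ if $\beta<0$. We abbreviate
\[
L^p=L^p(\R^d,dx)\;,\qquad L^q_\lambda=L^q\big((0,1),\lambda^{-1}d\lambda\big)\;,\qquad L^q_h=L^q\big(B(0,1),\|h\|_\s^{-|\s|}dh\big)\;.
\]

Following~\cite{CZ20}, a \textit{germ} is a family $G=(G_x)_{x\in\R^d}$ of distributions such that $x\mapsto\langle G_x,\psi\rangle$ is measurable for each test function $\psi$. We regard a distribution as a germ that does not depend on $x$. For a distribution $\xi$, a germ $G$ and $\lambda\in(0,1]$, define the possibly infinite quantities
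\[
|\xi|_{x,\lambda}=\sup_{\eta\in\BB^r}|\langle\xi,\eta^\lambda_x\rangle|\;,\qquad N_\lambda(G)=\big\|\,|G_x|_{x,\lambda}\big\|_{L^p}\;.
\]
Since $\eta^\eps_x=(\eta_0^{\eps/\lambda})^\lambda_x$, every germ satisfies
\begin{equation}\label{Eq:Double}
N_\eps(G)\le2^{|\s|+r}N_\lambda(G)\qquad\text{for }\lambda/2\le\eps\le\lambda\;.
\end{equation}

\begin{definition}[{\cite[Def.~2.1]{HL17}}]
For $\beta\in\R$, the space $\cB^\beta_{p,q}$ consists of the tempered distributions $\xi$ for which the norm
\[
\bigg\|\Big\|\sup_{\eta\in\BB^r_\beta}\frac{|\langle\xi,\eta^\lambda_x\rangle|}{\lambda^\beta}\Big\|_{L^p}\bigg\|_{L^q_\lambda}+\mathbf{1}_{\beta\ge0}\,N_1(\xi)
\]
is finite. If $r\le|\beta|$, then $r$ is replaced here by an integer larger than $|\beta|$, which only shrinks the sets of test functions.
\end{definition}

Fix any test function $\rho$ supported in $B(0,1)$ with $\int\rho=1$. Then $\int\rho^\eps_y(z)\,dy=1$ for all $z$, so that $(\rho^\eps_y)_{y\in\R^d}$ is a partition of unity. We glue a germ $G$ at scale $\eps$ by setting
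\[
\langle\cS_\eps G,\psi\rangle=\int_{\R^d}\langle G_y,\psi\rho^\eps_y\rangle\,dy\;.
\]
The integral $\int\psi\rho^\eps_y\,dy=\psi$ converges in the space of test functions, and therefore $\cS_\eps\xi=\xi$ for every distribution $\xi$. We will use the Schwartz norm $\|\psi\|_*=\max_{|k|_\s\le r}\sup_z(1+|z|)^{d+1}|\partial^k\psi(z)|$.

\begin{lemma}\label{Lem:Glue}
Let $0<\eps\le\lambda\le1$ and let $G$ be a germ with $N_\eps(G)<\infty$. Then $\cS_\eps G$ is a tempered distribution, with $|\langle\cS_\eps G,\psi\rangle|\lesssim\|\psi\|_*N_\eps(G)$. For every distribution $\xi$ and every $x\in\R^d$,
\begin{equation}\label{Eq:Glue}
|\cS_\eps G-\xi|_{x,\lambda}\lesssim\lambda^{-|\s|}\int_{B(0,2\lambda)}|G_{x+h}-\xi|_{x+h,\eps}\,dh\;.
\end{equation}
The constants depend only on $d$, $\s$, $r$ and $\rho$.
\end{lemma}

\begin{proof}
We have $\psi\rho^\eps_y=\phi^\eps_y$, where $\phi(z)=\psi(y+\eps^\s z)\rho(z)$ is supported in $B(0,1)$. By the Leibniz rule,
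\[
\|\phi\|_{\cC^r}\lesssim w_\psi(y):=\max_{|k|_\s\le r}\eps^{|k|_\s}\sup_{B(y,\eps)}|\partial^k\psi|\;.
\]
Consequently,
\[
\int|\langle G_y-\xi,\psi\rho^\eps_y\rangle|\,dy\lesssim\int w_\psi(y)\,|G_y-\xi|_{y,\eps}\,dy\;.
\]
For the first claim, take $\xi=0$ and use H\"older's inequality with $w_\psi(y)\lesssim\|\psi\|_*(1+|y|)^{-d-1}$. For the second one, note that the left hand side dominates $|\langle\cS_\eps G-\xi,\psi\rangle|$ because $\cS_\eps\xi=\xi$. If $\psi=\eta^\lambda_x$ with $\eta\in\BB^r$, then $\eps\le\lambda$ gives $w_\psi\le\lambda^{-|\s|}\mathbf{1}_{B(x,2\lambda)}$, and \eqref{Eq:Glue} follows.
\end{proof}

Taking $G=0$ in \eqref{Eq:Glue} and applying Minkowski's inequality, we find that every distribution $\xi$ satisfies
\begin{equation}\label{Eq:Mono}
N_\lambda(\xi)\lesssim N_\eps(\xi)\qquad\text{uniformly over }0<\eps\le\lambda\le1\;.
\end{equation}
Taking $G=\xi$ and $\eps=1$ in the first claim, we also get
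\begin{equation}\label{Eq:Temp}
|\langle\xi,\psi\rangle|\lesssim\|\psi\|_*N_1(\xi)\;.
\end{equation}

\subsection{Regularity structures}

A regularity structure $(\cA,\cT,\cG)$ consists of a locally finite set $\cA\subset\R$ that is bounded below, a direct sum $\cT=\bigoplus_{\zeta\in\cA}\cT_\zeta$ of Banach spaces, and a group $\cG$ of continuous linear maps on $\cT$ such that $\Gamma\tau-\tau\in\cT_{<\zeta}:=\bigoplus_{\beta<\zeta}\cT_\beta$ whenever $\Gamma\in\cG$ and $\tau\in\cT_\zeta$. The norm of the component of $\tau$ in $\cT_\zeta$ is written $|\tau|_\zeta$. We fix $\gamma>0$. Unless otherwise stated, $\zeta$ ranges over the finite set $\cA_\gamma=\cA\cap(-\infty,\gamma)$.

\begin{definition}[{\cite[Def.~2.17]{Hai14}, with the global bounds of \cite{HL17}}]
A model $(\Pi,\Gamma)$ is given by linear maps $\Pi_x$ from $\cT_{<\gamma}$ to the tempered distributions and by elements $\Gamma_{x,y}\in\cG$, such that $\Pi_x\Gamma_{x,y}=\Pi_y$ and $\Gamma_{x,y}\Gamma_{y,z}=\Gamma_{x,z}$ for all $x,y,z\in\R^d$, and
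\begin{equation}\label{Eq:Model}
|\Pi_x\tau|_{x,\lambda}\le\|\Pi\|\,\lambda^\zeta|\tau|_\zeta\;,\qquad|\Gamma_{x,y}\tau|_\beta\le\|\Gamma\|\,\|x-y\|_\s^{\zeta-\beta}|\tau|_\zeta
\end{equation}
for all $\beta\le\zeta$ in $\cA_\gamma$, $\tau\in\cT_\zeta$, $\lambda\in(0,1]$, $x\in\R^d$ and $y\in B(x,1)$. Here $\|\Pi\|$ and $\|\Gamma\|$ denote the best constants, which are required to be finite. For two models, $\|\Pi-\bar\Pi\|$ and $\|\Gamma-\bar\Gamma\|$ are defined in the same way.
\end{definition}

As in~\cite[Sec.~3]{HL17}, we assume that the levels $\zeta\in\N$ are those of the polynomial structure: $\cT_\zeta$ is spanned by the monomials $X^k$ with $|k|_\s=\zeta$, on which models act by $(\Pi_xX^k)(z)=(z-x)^k$. This only serves to place $\cR f$ in Besov spaces of non-negative index.

\subsection{Modelled distributions}

Given a model and a map $f:\R^d\to\cT_{<\gamma}$, set $\Delta_hf(x)=f(x+h)-\Gamma_{x+h,x}f(x)$.

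\begin{definition}[{\cite[Def.~2.10]{HL17}}]
The space $\cD^\gamma_{p,q}$ consists of the measurable maps $f:\R^d\to\cT_{<\gamma}$ such that
\[
\tn{f}:=\sum_\zeta\big\|\,|f(x)|_\zeta\big\|_{L^p}+\sum_\zeta\bigg\|\Big\|\frac{|\Delta_hf(x)|_\zeta}{\|h\|_\s^{\gamma-\zeta}}\Big\|_{L^p}\bigg\|_{L^q_h}<\infty\;.
\]
If $\bar f$ is a modelled distribution for a second model $(\bar\Pi,\bar\Gamma)$, with increments $\bar\Delta_h\bar f$, then $\tn{f;\bar f}$ is the same expression with $f-\bar f$ in place of $f$ and $\Delta_hf-\bar\Delta_h\bar f$ in place of $\Delta_hf$.
\end{definition}

\begin{remark}
Measurability causes no difficulty. For a germ $G$ and a continuous family of test functions $\psi_z$, the quantity $\langle G_x,\psi_z\rangle$ is measurable in $x$ and continuous in $z$, so $x\mapsto\langle G_x,\psi_x\rangle$ is measurable. Suprema over $\eta$ may be restricted to countable dense sets. Finally, $(\Pi_xf(x))_x$ is a germ. Indeed, it suffices to test against $\psi$ supported in some $B(z,1)$ and to write $\Pi_xf(x)=\Pi_z\Gamma_{z,x}f(x)$. By \eqref{Eq:Model}, the functional $\tau\mapsto\langle\Pi_z\tau,\psi\rangle$ is bounded and $x\mapsto\Gamma_{z,x}$ is continuous in operator norm on $\cT_{<\gamma}$.
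\end{remark}

\section{The reconstruction theorem}\label{Sec:Rec}

From now on, implicit constants depend only on $d$, $\s$, $r$, $\rho$, $\cA_\gamma$ and the exponents in the statements. In particular, they are uniform over models and modelled distributions.

\begin{theorem}[Hairer--Labb\'e]\label{Th:Rec}
Let $\gamma>0$ and $\alpha=\min(\cA\setminus\N)\wedge\gamma$. Let $\bar\alpha=\alpha$ if $q=\infty$, and let $\bar\alpha<\alpha$ if $q<\infty$. For every model $(\Pi,\Gamma)$, there is a unique continuous linear map $\cR:\cD^\gamma_{p,q}\to\cB^{\bar\alpha}_{p,q}$ such that, for all $f\in\cD^\gamma_{p,q}$,
\begin{equation}\label{Eq:Rec}
\bigg\|\Big\|\sup_{\eta\in\BB^r}\frac{|\langle\cR f-\Pi_xf(x),\eta^\lambda_x\rangle|}{\lambda^\gamma}\Big\|_{L^p}\bigg\|_{L^q_\lambda}\lesssim\|\Pi\|\,\tn{f}\;.
\end{equation}
If $\bar\cR$ is the map associated with a second model $(\bar\Pi,\bar\Gamma)$ and $\bar f$ is a modelled distribution for that model, then
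\begin{multline}\label{Eq:Rec2}
\bigg\|\Big\|\sup_{\eta\in\BB^r}\frac{|\langle\cR f-\bar\cR\bar f-\Pi_xf(x)+\bar\Pi_x\bar f(x),\eta^\lambda_x\rangle|}{\lambda^\gamma}\Big\|_{L^p}\bigg\|_{L^q_\lambda}\\
\lesssim\|\Pi\|\,\tn{f;\bar f}+\|\Pi-\bar\Pi\|\,\tn{\bar f}\;.
\end{multline}
\end{theorem}

\begin{remark}
This contains \cite[Thm~3.1]{HL17}. There, both right hand sides carry an additional factor $1+\|\Gamma\|$, and the second one has the additional term $\|\bar\Pi\|\,\|\Gamma-\bar\Gamma\|\,\tn{\bar f}$. The bounds above have the form known in the H\"older case from \cite[Thm~3.10]{Hai14}. It is also assumed in~\cite{HL17} that $\gamma\notin\cA\cup\N$ and that $r>|\zeta|$ for all $\zeta\in\cA_\gamma$. We need neither condition.
\end{remark}

\subsection{A convergence criterion}

The next statement says that it is enough to approximate a germ at each scale separately, with a different distribution for each scale.

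\begin{proposition}\label{Prop:Conv}
Let $F$ be a germ and let $(\xi_n)_{n\ge0}$ be distributions with $\xi_0=0$. Set $e_n=N_{2^{-n}}(\xi_n-F)$, and assume that $E:=\|(2^{n\gamma}e_n)_{n\ge0}\|_{\ell^q}$ is finite. Then $\xi_n$ converges in the sense of distributions to a tempered distribution $\xi$, and
\[
N_1(\xi)+\big\|\lambda^{-\gamma}N_\lambda(\xi-F)\big\|_{L^q_\lambda}\lesssim E\;.
\]
\end{proposition}

\begin{proof}
For $m\ge n$, we use \eqref{Eq:Mono}, the triangle inequality and then \eqref{Eq:Double} to get
\[
N_{2^{-n}}(\xi_{m+1}-\xi_m)\lesssim N_{2^{-m-1}}(\xi_{m+1}-F)+N_{2^{-m-1}}(\xi_m-F)\lesssim e_{m+1}+e_m\;.
\]
Since $\gamma>0$, we have $\sum_me_m\lesssim E$. The case $n=0$ and \eqref{Eq:Temp} thus show that $\sum_m(\xi_{m+1}-\xi_m)$ converges to a tempered distribution $\xi$, with $N_1(\xi)\lesssim E$. Now write $\xi-F=\xi_n-F+\sum_{m\ge n}(\xi_{m+1}-\xi_m)$. For $2^{-n-1}<\lambda\le2^{-n}$, we obtain from \eqref{Eq:Double} and the previous display that
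\[
\lambda^{-\gamma}N_\lambda(\xi-F)\lesssim2^{n\gamma}\sum_{m\ge n}e_m=\sum_{j\ge0}2^{-j\gamma}\big(2^{(n+j)\gamma}e_{n+j}\big)\;.
\]
The $\ell^q$-norm in $n$ of the right hand side is at most $E\sum_j2^{-j\gamma}$, and each dyadic interval has mass $\log2$ under $\lambda^{-1}d\lambda$.
\end{proof}

\subsection{Proof of the reconstruction theorem}

\begin{proof}[Proof of Theorem~\ref{Th:Rec}]
Let $F_x=\Pi_xf(x)$. The identity $\Pi_x=\Pi_{x+h}\Gamma_{x+h,x}$ gives
\begin{equation}\label{Eq:Incr}
F_{x+h}-F_x=\Pi_{x+h}\Delta_hf(x)\;.
\end{equation}
By \eqref{Eq:Model}, $N_\lambda(F)$ is finite for every $\lambda\in(0,1]$. We can therefore set $\xi_0=0$ and $\xi_n=\cS_{2^{-n}}F$ for $n\ge1$, and define $e_n$ and $E$ as in Proposition~\ref{Prop:Conv}.

\step{Step 1: existence and reconstruction bound.}
By \eqref{Eq:Model}, we have $e_0=N_1(F)\le\|\Pi\|\,\tn{f}$. Let $n\ge1$ and $\lambda=2^{-n}$, so that $B(0,2\lambda)\subset B(0,1)$. Apply \eqref{Eq:Glue} with $G=F$, $\xi=F_x$ and $\eps=\lambda$. Together with \eqref{Eq:Incr} and \eqref{Eq:Model}, this yields
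\[
|\xi_n-F_x|_{x,\lambda}\lesssim\|\Pi\|\,\lambda^{-|\s|}\int_{B(0,2\lambda)}\sum_\zeta\lambda^\zeta\,|\Delta_hf(x)|_\zeta\,dh\;.
\]
On the domain of integration we have $\lambda^{\zeta-\gamma}\lesssim\|h\|_\s^{\zeta-\gamma}$. Taking the $L^p$-norm in $x$, we find
\[
2^{n\gamma}e_n\lesssim\|\Pi\|\,2^{n|\s|}\int_{B(0,2^{1-n})}\omega(h)\,dh\;,\qquad\omega(h):=\sum_\zeta\Big\|\frac{|\Delta_hf(x)|_\zeta}{\|h\|_\s^{\gamma-\zeta}}\Big\|_{L^p}\;,
\]
where $\|\omega\|_{L^q_h}\le\tn{f}$. It follows that $E\lesssim\|\Pi\|\,\tn{f}$. This is immediate if $q=\infty$, while for $q<\infty$ Jensen's inequality gives
\[
\sum_{n\ge1}\Big(2^{n|\s|}\int_{B(0,2^{1-n})}\omega(h)\,dh\Big)^q\lesssim\int_{B(0,1)}\omega(h)^q\sum_{n\,:\,2^n\le2/\|h\|_\s}2^{n|\s|}\,dh\lesssim\|\omega\|_{L^q_h}^q\;.
\]
By Proposition~\ref{Prop:Conv}, the limit
\[
\cR f:=\lim_{n\to\infty}\int_{\R^d}\rho^{2^{-n}}_y\,\Pi_yf(y)\,dy
\]
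exists, is tempered, and satisfies \eqref{Eq:Rec} as well as $N_1(\cR f)\lesssim\|\Pi\|\,\tn{f}$. The formula shows that it is linear in $f$.

\step{Step 2: regularity.}
If $\eta\in\BB^r_{\bar\alpha}$, then the polynomial levels $\zeta\in\N$ with $\zeta\le\bar\alpha$ do not contribute to $\langle F_x,\eta^\lambda_x\rangle$. Let $\cA'$ be the set of the other levels in $\cA_\gamma$. Writing $\cR f=(\cR f-F_x)+F_x$ and using $\bar\alpha\le\gamma$, we get
\[
\Big\|\sup_{\eta\in\BB^r_{\bar\alpha}}\frac{|\langle\cR f,\eta^\lambda_x\rangle|}{\lambda^{\bar\alpha}}\Big\|_{L^p}\le\lambda^{-\gamma}N_\lambda(\cR f-F)+\|\Pi\|\,\tn{f}\sum_{\zeta\in\cA'}\lambda^{\zeta-\bar\alpha}\;.
\]
Each $\zeta\in\cA'$ is either an integer larger than $\bar\alpha$ or at least equal to $\alpha$. The exponents $\zeta-\bar\alpha$ are therefore non-negative, and positive if $q<\infty$, so that the last sum belongs to $L^q_\lambda$. With the two bounds of Step~1, this proves $\|\cR f\|_{\cB^{\bar\alpha}_{p,q}}\lesssim\|\Pi\|\,\tn{f}$.

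\step{Step 3: two models.}
The germ $H_x=\Pi_xf(x)-\bar\Pi_x\bar f(x)$ satisfies
\begin{align*}
H_x&=\Pi_x(f-\bar f)(x)+(\Pi_x-\bar\Pi_x)\bar f(x)\;,\\
H_{x+h}-H_x&=\Pi_{x+h}(\Delta_hf-\bar\Delta_h\bar f)(x)+(\Pi_{x+h}-\bar\Pi_{x+h})\bar\Delta_h\bar f(x)\;.
\end{align*}
Repeat Step~1 for $H$, using the first identity for $e_0$ and the second one in place of \eqref{Eq:Incr}. Applying \eqref{Eq:Model} to $\Pi$ and to $\Pi-\bar\Pi$, we obtain $E\lesssim\|\Pi\|\,\tn{f;\bar f}+\|\Pi-\bar\Pi\|\,\tn{\bar f}$. Since $\cS_{2^{-n}}H\to\cR f-\bar\cR\bar f$ by linearity, Proposition~\ref{Prop:Conv} gives \eqref{Eq:Rec2}.

\step{Step 4: uniqueness.}
Let $\xi$ be any distribution such that $\lambda^{-\gamma}N_\lambda(\xi-F)\in L^q_\lambda$. By \eqref{Eq:Mono}, for all $\lambda\in(0,1]$,
\[
\lambda^{-\gamma}N_1(\xi-\cR f)\lesssim\lambda^{-\gamma}N_\lambda(\xi-F)+\lambda^{-\gamma}N_\lambda(\cR f-F)\;.
\]
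The right hand side belongs to $L^q_\lambda$, whereas $\lambda^{-\gamma}$ does not. Hence $N_1(\xi-\cR f)=0$, and $\xi=\cR f$ by \eqref{Eq:Temp}.
\end{proof}

\begin{thebibliography}{FdLP06}

\bibitem[BL21]{BL21}
L.~Broux and D.~Lee.
Besov reconstruction.
arXiv:2106.12528 (2021).

\bibitem[Cam63]{Cam63}
S.~Campanato.
Propriet\`a di h\"olderianit\`a di alcune classi di funzioni.
\emph{Ann. Scuola Norm. Sup. Pisa (3)} \textbf{17} (1963), 175--188.

\bibitem[CZ20]{CZ20}
F.~Caravenna and L.~Zambotti.
Hairer's reconstruction theorem without regularity structures.
\emph{EMS Surv. Math. Sci.} \textbf{7} (2020), 207--251.

\bibitem[FdLP06]{FdLP06}
D.~Feyel and A.~de~La~Pradelle.
Curvilinear integrals along enriched paths.
\emph{Electron. J. Probab.} \textbf{11} (2006), 860--892.

\bibitem[FH20]{FH20}
P.~K.~Friz and M.~Hairer.
\emph{A Course on Rough Paths}.
Second edition, Universitext, Springer, 2020.

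\bibitem[GIP15]{GIP15}
M.~Gubinelli, P.~Imkeller and N.~Perkowski.
Paracontrolled distributions and singular PDEs.
\emph{Forum Math. Pi} \textbf{3} (2015), e6.

\bibitem[Gub04]{Gub04}
M.~Gubinelli.
Controlling rough paths.
\emph{J. Funct. Anal.} \textbf{216} (2004), 86--140.

\bibitem[Hai14]{Hai14}
M.~Hairer.
A theory of regularity structures.
\emph{Invent. Math.} \textbf{198} (2014), 269--504.

\bibitem[HL17]{HL17}
M.~Hairer and C.~Labb\'e.
The reconstruction theorem in Besov spaces.
\emph{J. Funct. Anal.} \textbf{273} (2017), 2578--2618. arXiv:1609.04543.

\bibitem[Hos23]{Hos23}
M.~Hoshino.
A semigroup approach to the reconstruction theorem and the multilevel Schauder estimate.
arXiv:2310.07396 (2023).

\bibitem[OW19]{OW19}
F.~Otto and H.~Weber.
Quasilinear SPDEs via rough paths.
\emph{Arch. Ration. Mech. Anal.} \textbf{232} (2019), 873--950.

\bibitem[ST18]{ST18}
H.~Singh and J.~Teichmann.
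An elementary proof of the reconstruction theorem.
arXiv:1812.03082 (2018).

\bibitem[Whi34]{Whi34}
H.~Whitney.
Analytic extensions of differentiable functions defined in closed sets.
\emph{Trans. Amer. Math. Soc.} \textbf{36} (1934), 63--89.

\bibitem[ZK23]{ZK23}
P.~Zorin-Kranich.
The reconstruction theorem in quasinormed spaces.
\emph{Rev. Mat. Iberoam.} \textbf{39} (2023), 1233--1246.

\end{thebibliography}

\end{document}
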